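\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\EE{\mathcal E}
\newcommand\vv{\textsc{v}}
\newcommand\ww{\textsc{w}}
\newcommand\eps{\varepsilon}
\newcommand\Wmax{\overline W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp obstructions to NLS ground states on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adami, Serra and Tilli proved that, with explicit exceptions, the subcritical
NLS energy has no ground state on a non-compact metric graph in which no edge
cuts off a compact part. We extend this theorem to graphs that do have such
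edges. Its conclusion holds for every mass if the parts that are cut off obey
a Saint-Venant inequality, and no weaker condition on the individual parts
suffices. It also holds as soon as the mass exceeds an explicit geometric
threshold, whose constant is optimal. As a consequence we characterize the
graphs that have ground states of large mass, and the topologies that are
compatible with nonexistence at every mass.
\end{abstract}

\noindent{\small AMS Subject Classification: 35R02, 35Q55, 81Q35, 49J40.}
\smallskip

\noindent{\small Keywords: Metric graphs, nonlinear Schr\"odinger equation,
ground states, torsional rigidity, effective resistance.}

\section{Introduction}

The subject of this paper is the minimization of the NLS energy
\[
E(u,\G)=\frac12\|u'\|_{L^2(\G)}^2-\frac1p\|u\|_{L^p(\G)}^p
\]
over the set
\[
H^1_\mu(\G)=\bigl\{u\in H^1(\G):\ \|u\|_{L^2(\G)}^2=\mu\bigr\},
\]
where $\G$ is a non-compact metric graph, $\mu>0$ and $2<p<6$. The infimum is
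denoted by $\EE_\G(\mu)$, and minimizers are called \emph{ground states} of
mass $\mu$. We first describe the results in words; definitions and statements
follow in Section~\ref{sec:main}.

On the real line the ground states are the solitons. Since a soliton can be
sent to infinity along a half-line, one always has
$\EE_\G(\mu)\le\EE_\R(\mu)$. Call an edge a \emph{bottleneck} if its removal
separates some part of $\G$ from all the vertices at infinity. The main result
of Adami, Serra and Tilli \cite[Theorems 2.3 and 2.5]{AST1} concerns graphs
without bottlenecks, a hypothesis known as (H). For such graphs
$\EE_\G(\mu)=\EE_\R(\mu)$, and no ground state exists unless $\G$ is a line
carrying a (possibly trivial) tower of bubbles. The same hypothesis was later
shown to rule out ground states in the critical case $p=6$ \cite{AST3} and
ground states of the action \cite{DDGST}.

Less is known when bottlenecks are present. In \cite{AST2} existence is proved
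whenever $\EE_\G(\mu)<\EE_\R(\mu)$, for instance when there is a long terminal
edge. Nonexistence is proved there in certain ranges of masses, with
non-explicit constants, for a star with a pendant and for graphs with one
half-line whose compact core has small diameter and large length. For $p=4$
and large mass, Berkolaiko, Marzuola and Pelinovsky \cite{BMP} proved
existence if $\G$ has a terminal edge or a loop incident to a single edge.
They also showed that their edge-localized states are not ground states if
there is no terminal edge and no loop incident to one or two edges, leaving
the remaining case undecided. As far as we know, no graph violating (H) has
been shown to have no ground state of any mass. We refer to \cite{KNP} for a
survey and for the physical background.

We obtain the conclusion of \cite{AST1} under two different hypotheses, each
weaker than (H) and each optimal in a precise sense.

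The first one involves neither $\mu$ nor $p$. It allows bottlenecks, provided
that the part $K$ cut off by each of them has torsional rigidity at most
$|K|^3/12$, which is the value for an interval with both ends fixed
(Theorem~\ref{thmSV}). If a part $K$ violates this inequality, then the line
with $K$ attached does have ground states (Theorem~\ref{thmSVsharp}). This
leads to a complete list of the topologies on which ground states can be
absent for all masses (Theorem~\ref{thmtop}), and it confirms an expectation
stated in \cite{AST3} for $p=6$ (Corollary~\ref{corcrit}).

The second hypothesis is quantitative. We attach to $\G$ a length $D(\G)$,
which is infinite exactly when (H) holds, and we prove nonexistence as soon as
$\mu^{\frac{p-2}{6-p}}D(\G)\ge m_p$. The constant $m_p$ is explicit and is the
best possible (Theorem~\ref{thmD}). Since the graphs with $D(\G)=0$ can be
listed, we get a necessary and sufficient condition for the existence of
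ground states of large mass, valid for every graph and every $p\in(2,6)$
(Theorem~\ref{thmlarge}).

We do not give a necessary and sufficient condition for an arbitrary graph at
an arbitrary mass. Proposition~\ref{proplimits} shows that two natural forms
of such a result are false. The absence of ground states for all masses may
depend on $p$, so it has no purely geometric characterization. Moreover,
existence and nonexistence may alternate any number of times as the mass
grows.

In the presence of bottlenecks the symmetric rearrangement may increase the
energy, so other tools are needed. For Theorem~\ref{thmSV} we reduce the
problem to a weighted one on $\R^+$, and show that its minimum decreases along
a deformation of the weight to a constant. The idea that the Saint-Venant
inequality controls other sharp inequalities is due to Kohler-Jobin \cite{KJ}
(see \cite{Brasco}, and \cite{MP} for graphs). Her rearrangement does not
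preserve the mass and is not used here, but we do use the underlying method of
prescribed level sets \cite{PS}. For Theorem~\ref{thmD} we integrate a
pointwise inequality over level sets, a classical device in one dimension (cf.\
\cite{Nagy}), with two multipliers that are chosen according to the competitor.

Section~\ref{sec:prelim} collects known facts and some lemmas on level sets,
and Section~\ref{sec:aux} treats three one-dimensional problems. Nonexistence
is proved in Section~\ref{sec:non} and existence in Section~\ref{sec:ex}.
Section~\ref{sec:counter} contains the two counterexamples.

\section{Setting, notation and main results}\label{sec:main}

The framework is that of \cite{AST1}. Thus $\G$ is a connected metric graph
with finitely many edges, at least one of which is a half-line. Self-loops and
multiple edges are allowed, and each half-line ends at its own vertex at
infinity. Functions are real valued, and those in $H^1(\G)$ are continuous. We
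write $|X|$ for the measure of $X\subseteq\G$. Unless otherwise stated,
\[
2<p<6,\qquad \beta=\frac{p-2}{6-p}.
\]

A \emph{rooted graph} is a compact connected metric graph $K$, possibly a
point, with a distinguished vertex $\vv$. Its \emph{torsional rigidity} and
its \emph{resistance} are
\begin{align*}
T(K)&=\max\Bigl\{2\int_K w\,dx-\int_K|w'|^2dx:\ w\in H^1(K),\ w(\vv)=0\Bigr\},\\
R(K)&=\max\bigl\{\|w\|_{L^\infty(K)}^2:\ w\in H^1(K),\ w(\vv)=0,\
\|w'\|_{L^2(K)}\le1\bigr\}.
\end{align*}
Thus $R(K)$ is the largest effective resistance between $\vv$ and a point of
$K$. The maximizer for $T(K)$ is the \emph{torsion function}. It solves
$-w''=1$ with Kirchhoff conditions away from $\vv$, so it is found by solving
a finite linear system, and $T(K)=\int_Kw=\int_K|w'|^2$.

A \emph{tower} of height $h\ge0$ is the rooted graph obtained from $[-h,h]$ by
gluing finitely many pairs of opposite points, one pair being $\pm h$, which
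gives the root. A point and a circle are towers. A \emph{tower on a line} is a
tower with two half-lines attached at its root. These are the graphs of
\cite[Example 2.4]{AST1}, and they have ground states of every mass.

An edge $e$ is a \emph{bottleneck} if its removal leaves a connected component
$B_e$ with no vertex at infinity. We root $B_e$ at the vertex where it meets
$e$. If $e$ is bounded, we root $K_e=B_e\cup e$ at the other endpoint of $e$.
A half-line is a bottleneck exactly when it is the only half-line of $\G$.
Assumption (H) of \cite{AST1} says that there are no bottlenecks. We replace
it by the following condition.

\begin{itemize}
\item[(SV)] Every bottleneck $e$ is bounded and satisfies
$12\,T(K_e)\le|K_e|^3$.
\end{itemize}

\begin{theorem}\label{thmSV}
If $\G$ satisfies {\rm(SV)}, then $\EE_\G(\mu)=\EE_\R(\mu)$ for every $\mu>0$,
and there is no ground state of any mass unless $\G$ is a tower on a line.
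\end{theorem}

For a bounded bottleneck $e$, let $\G_e$ be $K_e$ with two half-lines attached
at its root. For an unbounded one, let $\G_e=\G$.

\begin{theorem}\label{thmSVsharp}
If a bottleneck $e$ violates {\rm(SV)}, then $\G_e$ has ground states of every
sufficiently small mass. Hence $\G$ satisfies {\rm(SV)} if and only if none of
the graphs $\G_e$ has a ground state of any mass.
\end{theorem}

In other words, (SV) is the weakest hypothesis for Theorem~\ref{thmSV} among
those that restrict each $K_e$ separately, regardless of the rest of the graph.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}
\draw (-1.7,0) node[left]{$\infty$} -- (1.7,0) node[right]{$\infty$};
\draw (0,0) -- node[right]{$e$} (0,0.7);
\draw (0,0.7) .. controls (-1.9,1) and (-0.7,2.7) .. (0,0.7);
\draw (0,0.7) .. controls (1.9,1) and (0.7,2.7) .. (0,0.7);
\fill (0,0) circle (2pt);
\fill (0,0.7) circle (2pt);
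\node at (-2,1.8) {(a)};
\draw (4.3,0) node[left]{$\infty$} -- (7.7,0) node[right]{$\infty$};
\draw (6,0) -- (7.7,0.7) node[right]{$\infty$};
\draw (6,0) -- node[left]{$e$} (6,0.7);
\draw (6,1.1) circle (0.4);
\draw (6,1.8) circle (0.3);
\fill (6,0) circle (2pt);
\fill (6,0.7) circle (2pt);
\fill (6,1.5) circle (2pt);
\node at (4,1.8) {(b)};
\end{tikzpicture}
\end{center}
\caption{(a) $B_e$ is a flower with two petals. (b) $B_e$ is a tower.}
\label{fig}
\end{figure}

\begin{example}\label{exsign}
Let $\G$ be a line joined by an edge $e$ of length $\ell$ to the root of a
graph $B$ without cut-edges. Then $e$ is the only bottleneck and $\G=\G_e$. By
the two theorems and formula \eqref{stem} below, $\G$ has no ground state of
any mass \emph{if and only if}
\[
3\,(|B|+\ell)^3\le4|B|^3-12\,T(B).
\]
Suppose that $B$ is a \emph{flower} with $k$ petals, that is, $k$ equal loops
at the root (Figure~\ref{fig}.a). Then $12\,T(B)=|B|^3/k^2$, and the condition
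reads $(1+\ell/|B|)^3\le(4-k^{-2})/3$.
\end{example}

By a \emph{terminal edge} we mean an edge ending at a finite vertex of degree
one.

\begin{theorem}\label{thmtop}
Let $\G$ violate {\rm(H)} and have no vertex of degree two. The lengths of its
bounded edges can be chosen so that there is no ground state of any mass if
and only if
\begin{equation}\label{top}
\begin{gathered}
\text{$\G$ has at least two half-lines, no terminal edge,}\\
\text{and no self-loop at a vertex of degree three.}
\end{gathered}
\end{equation}
In this case they can be chosen so that {\rm(SV)} holds.
\end{theorem}

When $p=6$, the \emph{critical mass} $\mu_\G$ is the largest $\mu$ with
$\EE_\G(\mu)=0$. For graphs that violate (H) and have at least two half-lines
and no terminal edge, ground states are found in \cite{AST3} under the
assumption $\mu_\G<\mu_\R$. Its authors expected that this assumption cannot
be dropped, and that the topology does not decide whether it holds. Both
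statements are true.

\begin{corollary}\label{corcrit}
Let $p=6$, and let $\G$ be as in Theorem~\ref{thmtop} and satisfy \eqref{top}.
For some choices of the lengths $\mu_\G<\mu_\R$. For others $\mu_\G=\mu_\R$
and there is no ground state of any mass.
\end{corollary}

We now return to $p<6$ and fix the mass. A \emph{terminal block} of $\G$ is a
graph $B_e$ that has no cut-edge; it may be a point. A cut-edge $e'$ of $B_e$
is a bottleneck with $B_{e'}\subsetneq B_e$, so every $B_e$ contains a
terminal block. We define the \emph{defects}
\[
D(B)=|B|-4R(B),\qquad
D(\G)=\min\{D(B):\ B\text{ is a terminal block of }\G\},
\]
with $D(\G)=+\infty$ under (H). By Lemma~\ref{lemtower} below $D(B)\ge0$, with
equality exactly for towers. Finally, let
$W_\lambda(t)=\lambda t^2/2-t^p/p$ and
\begin{equation}\label{mp}
m_p=\sup_{\lambda>0}\ \inf_{\substack{t>0\\ W_\lambda(t)>0}}\
\frac{1}{W_\lambda(t)}
\Bigl(\EE_\R(1)+\frac\lambda2-\int_0^t\sqrt{2W_\lambda(s)}\,ds\Bigr).
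\end{equation}
We shall see that $0<m_p<\infty$.

\begin{theorem}\label{thmD}
If $\mu^\beta D(\G)\ge m_p$, then $\EE_\G(\mu)=\EE_\R(\mu)$, and there is no
ground state of mass $\mu$ unless $\G$ is a tower on a line.

The constant is optimal: for all $\mu>0$, $d\in(0,m_p)$ and $n\ge1$, there is
a graph with $n$ half-lines and $\mu^\beta D(\G)=d$ that has a ground state of
mass $\mu$, with $\EE_\G(\mu)<\EE_\R(\mu)$.
\end{theorem}

\begin{theorem}\label{thmlarge}
For every $\G$ the following are equivalent:
\begin{itemize}
\item[(i)] there are ground states of every sufficiently large mass;
\item[(ii)] there are ground states for an unbounded set of masses;
\item[(iii)] $\G$ is a tower on a line, or $B_e$ is a tower for some
bottleneck $e$.
\end{itemize}
If $B_e$ is a tower and $e$ has length $\ell\le\infty$, ground states exist
whenever $\mu^\beta\ell\ge C_p$, where $C_p$ depends only on $p$.
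\end{theorem}

The two existence cases of \cite{BMP} are those where the tower $B_e$ is a
point or a circle. The graph in Figure~\ref{fig}.b belongs to the case left
undecided there. It has ground states of large mass, but loses them if its two
parallel edges are given different lengths.

\section{Some preliminary results}\label{sec:prelim}

We shall use the following known facts, numbered as in the arXiv versions of
the papers.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] $\EE_\G(\mu)\le\EE_\R(\mu)$ {\rm\cite[Theorem 2.2]{AST1}}. If the
inequality is strict, a ground state exists {\rm\cite[Theorem 3.3]{AST2}}.
\item[(ii)] Up to a sign, a ground state is positive. It solves
$u''+u^{p-1}=\lambda u$ on every edge for some $\lambda$, and its outgoing
derivatives sum to zero at every vertex (Kirchhoff condition)
{\rm\cite[Proposition 3.3]{AST1}}.
\item[(iii)] A ground state satisfies $\|u'\|_{L^2}\le C$ and
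$C^{-1}\le\|u\|_{L^\infty}\le C$, with $C$ depending only on $p$ and $\mu$. If
$\G$ has at least three half-lines, $\|u\|_{L^\infty}$ is attained outside
their interiors {\rm\cite[Lemma 2.6 and Proposition 2.5]{AST2}}.
\item[(iv)] The problem with mass $\mu$ on $\G$ is equivalent, by scaling, to
the problem with mass $1$ on the dilated graph $\mu^\beta\G$
{\rm\cite[Remark 2.3]{AST2}}.
\end{itemize}
\end{proposition}

Let $p>2$ and $\lambda>0$; we often omit $\lambda$ from the notation. The
function $W=W_\lambda$ increases up to $t_\lambda=\lambda^{1/(p-2)}$, where it
takes its maximum $\Wmax$. It then decreases, and vanishes at
$M_\lambda=(p\lambda/2)^{1/(p-2)}$. We set
\[
f=\sqrt{2W}\ \text{ on }[0,M_\lambda],\qquad I=\int_0^{M_\lambda}f\,dt,\qquad
J(u,X)=\int_X\Bigl(\frac12|u'|^2+W(u)\Bigr)dx
\]
for $u\ge0$, so that $J(u,\G)=E(u,\G)+\frac\lambda2\|u\|_{L^2(\G)}^2$. Up to
scaling, $f$ is the function $t\sqrt{y}$ with $y=1-t^{p-2}$, whose derivative
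is $\frac p2y^{1/2}-(\frac p2-1)y^{-1/2}$. Hence $f$ is strictly concave and
$f'(t)\to-\infty$ as $t\to M_\lambda$.

Let $\Phi_\lambda$ be the positive even soliton solving
$\Phi''+\Phi^{p-1}=\lambda\Phi$. It is a rescaling of
$\operatorname{sech}^{2/(p-2)}$, and
\[
\Phi_\lambda(0)=M_\lambda,\qquad|\Phi_\lambda'|=f(\Phi_\lambda),\qquad
J(\Phi_\lambda,\R)=2I.
\]
It is classical that the multiples of its translates are the only extremals of
\begin{equation}\label{sob}
\|u'\|_{L^2}^2+\lambda\|u\|_{L^2}^2\ge\sigma_\lambda\|u\|_{L^p}^2,\qquad
\sigma_\lambda=\|\Phi_\lambda\|_{L^p(\R)}^{p-2},
\end{equation}
an inequality valid for all $u\in H^1(\R)$. For $p<6$ the function
$\EE_\R(\mu)=\EE_\R(1)\mu^{2\beta+1}$ is concave, with derivative $-\lambda/2$
at the mass of $\Phi_\lambda$. Therefore
\begin{equation}\label{legendre}
\EE_\R(\mu)+\lambda\mu/2\le2I\qquad\forall\lambda,\mu>0,
\end{equation}
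with equality when $\Phi_\lambda$ has mass $\mu$. We write $\phi$ for the
soliton $\Phi_\lambda$ of mass $1$.

\medskip

Now let $u\in H^1(\G)$, with $u\ge0$ and $M=\max u>0$. Almost every
$t\in(0,M)$ is \emph{regular}: the set $u^{-1}(t)$ is finite, contains no
vertex, and $u'$ exists and is not zero at each of its points. For such $t$
and for a union of edges $X$, let $N_X(t)$ be the number of points of
$X\cap u^{-1}(t)$, and let
\[
c_X(t)=\sum_{X\cap u^{-1}(t)}|u'|,\qquad
a_X(t)=\sum_{X\cap u^{-1}(t)}\frac1{|u'|},\qquad
\rho_X(t)=|X\cap\{u>t\}|.
\]
The subscript is dropped when $X=\G$. The Cauchy--Schwarz inequality gives
$a_Xc_X\ge N_X^2$. For Borel functions $h\ge0$, the coarea formula gives
\begin{equation}\label{coarea}
\begin{gathered}
\int_Xh(u)|u'|^2dx=\int h\,c_X\,dt,\qquad
\int_Xh(u)|u'|\,dx=\int h\,N_X\,dt,\\
\int_{X\cap\{u'\ne0\}}h(u)\,dx=\int h\,a_X\,dt.
\end{gathered}
\end{equation}

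\begin{lemma}\label{lemlevel}
Let $t$ be regular.
\begin{itemize}
\item[(i)] If $N(t)=1$, then for some bottleneck $e$ the set $\{u>t\}$
consists of $B_e$ and an adjacent portion of $e$. In particular $u>t$ on some
terminal block.
\item[(ii)] If $B$ is a compact connected subgraph without cut-edges and
$\min_Bu<t<\max_Bu$, then $N_B(t)\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N(t)=1$, the preimage of $t$ is interior to an edge $e$, and its removal
leaves at most two components. These must be the nonempty open sets $\{u>t\}$
and $\{u<t\}$, the first of which is bounded. This proves (i). In (ii), a
single preimage would lie on a cut-edge of $B$ for the same reason.
\end{proof}

\begin{lemma}\label{lemtest}
If $K\subset\G$ is a rooted graph with root $\vv$, then
\[
T(K)\ge\int_{u(\vv)}^{\max_Ku}\frac{\rho_K^2}{c_K}\,dt,\qquad
R(K)\ge\int_{u(\vv)}^{\max_Ku}\frac{dt}{c_K}.
\]
\end{lemma}

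\begin{proof}
Let $h\ge0$ be bounded and vanish outside $(u(\vv),\max_Ku)$, and set
$w(x)=\int_0^{u(x)}h\,dt$. Then $w\in H^1(K)$, $w(\vv)=0$, and
\[
\int_Kw=\int h\rho_K\,dt,\qquad\max_Kw=\int h\,dt,\qquad
\int_K|w'|^2=\int h^2c_K\,dt.
\]
The choice $h=\min\{\rho_K/c_K,j\}$ on that interval gives
$T(K)\ge\int h\rho_K$, and the choice $h=\min\{1/c_K,j\}$ gives
$R(K)\ge\int h$. Now let $j\to\infty$.
\end{proof}

Let $v=u^*\in H^1(\R^+)$ be the decreasing rearrangement of $u$ (see
\cite[Section 3]{AST1}). For a.e.\ $s$ with $v'(s)\ne0$, the value $v(s)$ lies
outside any given null set, and in particular it is regular. We define the
\emph{weight} of $u$ by
\[
b(s)=\frac{|v'(s)|}{c(v(s))}\quad\text{if }v'(s)\ne0,\qquad
b(s)=0\quad\text{otherwise},
\]
and we agree that $|v'|^2/b=0$ where $b=0$.

\begin{lemma}\label{lemweight}
For a.e.\ $s$ with $v'(s)\ne0$, the value $t=v(s)$ satisfies
\begin{equation}\label{bN}
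\rho(t)=s,\qquad|v'(s)|=\frac1{a(t)},\qquad
b(s)=\frac1{a(t)c(t)}\le\frac1{N(t)^2}.
\end{equation}
Moreover, for $k\ge0$ and $r>0$,
\begin{equation}\label{bint}
\int_0^\infty\frac{|v'|^2}b\,ds=\int_\G|u'|^2dx,\qquad
\int_0^rs^kb\,ds=\int_{v(r)}^M\frac{\rho^k}c\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coarea}, $\rho(t)=\int_t^Ma+|\{u>t,\ u'=0\}|$. The last term has
zero derivative a.e., because $u$ maps $\{u'=0\}$ to a null set. Thus
$\rho'=-a$ a.e. If $v'(s)\ne0$ then $\rho(v(s))=s$, and differentiating the
identity $v(\rho(t))=t$ gives \eqref{bN}. The change of variable $t=v(s)$ and
\eqref{coarea} give \eqref{bint}.
\end{proof}

The inequality for $T$ in the next lemma is the Saint-Venant inequality for
doubly connected graphs (see \cite{MP}). We prove it along with the case of
equality.

\begin{lemma}\label{lemtower}
Let $B$ be a rooted graph without cut-edges. Then $4R(B)\le|B|$, with equality
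if and only if $B$ is a tower. If $B$ is not a tower, then $12\,T(B)<|B|^3$.
\end{lemma}

\begin{proof}
We may assume that $|B|>0$. Let $w$ be a maximizer for $R(B)$, and let
$w(x)^2=R(B)$. By Menger's theorem, $x$ is joined to the root by two simple
paths that share only finitely many points. If $\ell_1,\ell_2$ are their
lengths,
\[
1\ge\int_B|w'|^2\ge R(B)\Bigl(\frac1{\ell_1}+\frac1{\ell_2}\Bigr)
\ge\frac{4R(B)}{\ell_1+\ell_2}\ge\frac{4R(B)}{|B|}.
\]
If equality holds, the paths cover $B$, they have equal length, and $w$ is
linear along each of them. They can then meet only at points with the same
arclength parameter, so $B$ is a tower. Conversely, on a tower of height $h$
the function $h-|x|$ shows that $R(B)\ge h/2=|B|/4$.

Next attach two half-lines at the root, and let $u\ge0$ be the torsion function
of $B$, extended by zero. Its weight satisfies $b\le1/4$, by
Lemma~\ref{lemlevel}(ii) and \eqref{bN}. Hence, by \eqref{bint},
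\[
T(B)=\int_0^M(2\rho-c)\,dt\le\int_0^M\frac{\rho^2}c\,dt
=\int_0^{|B|}s^2b\,ds\le\frac{|B|^3}{12}.
\]
Equality forces $b=1/4$ on $(0,|B|)$. Then
$R(B)\ge\int_0^Mdt/c=|B|/4$ by Lemma~\ref{lemtest} and \eqref{bint}, so $B$ is
a tower.
\end{proof}

Finally, let $K'$ be obtained by attaching a segment to the root of $K$ and
moving the root to its free end. At each point of the segment, the slope of
the torsion function equals the length lying beyond that point. Hence
\begin{equation}\label{stem}
T(K')=T(K)+\frac{|K'|^3-|K|^3}3 .
\end{equation}
In particular $12\,T(K)-|K|^3\le12\,T(K')-|K'|^3$.

\section{Some auxiliary results}\label{sec:aux}

We start with a weighted version of \eqref{sob}. The constant weight $1/4$
corresponds to the real line, through the even function $x\mapsto v(2|x|)$.

\begin{theorem}\label{thmweight}
Let $p>2$, $\lambda>0$, and let $b:\R^+\to[0,1]$ be measurable with
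\begin{equation}\label{delta}
\delta(r):=\int_0^rs^2\Bigl(\frac14-b(s)\Bigr)ds\ge0\qquad\forall r>0.
\end{equation}
Let $v\in H^1(\R^+)\setminus\{0\}$ be nonincreasing, with $v'=0$ a.e.\ on
$\{b=0\}$. Then
\[
Q_b(v):=\|v\|_{L^p}^{-2}\int_0^\infty\Bigl(\frac{|v'|^2}b+\lambda v^2\Bigr)ds
\ge\sigma_\lambda,
\]
and the inequality is strict unless $b=1/4$ a.e.
\end{theorem}

\begin{proof}
For $\theta\in(0,1]$ let $b_\theta=(1-\theta)b+\theta/4\in[\theta/4,1]$, and
let $q(\theta)$ be the infimum of $Q_{b_\theta}$ over the nonzero
nonincreasing functions in $H^1(\R^+)$. Then $q$ is positive, and it is
continuous because $b_{\theta'}/b_\theta\to1$ uniformly as $\theta'\to\theta$.
By \eqref{sob}, $q(1)=\sigma_\lambda$. We may therefore assume that $b$ is not
a.e.\ equal to $1/4$, that is, $\delta\not\equiv0$. We shall prove that $q$ is
strictly decreasing. This suffices: since $b_\theta\ge(1-\theta)b$, we have
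$Q_b(v)\ge(1-\theta)q(\theta)$, and letting $\theta\to0$ gives
$Q_b(v)\ge q(1/2)>q(1)$.

Fix $\theta\in(0,1)$. A nonincreasing function satisfies
$w(s)^2\le\|w\|_{L^2}^2/s$, so normalized minimizing sequences are compact in
$L^p$. Thus $q(\theta)$ is attained by some $w$, which we normalize by
$\|w\|_{L^p}^{p-2}=q(\theta)$. Set
\[
g(t)=t^{p-1}-\lambda t,\qquad F(s)=\int_0^sg(w(r))\,dr.
\]
For $\zeta\in L^2$ with compact support, the derivative of $Q_{b_\theta}$ at
$w$ in the direction $s\mapsto\int_s^\infty\zeta$ is a positive multiple of
$\int(|w'|/b_\theta-F)\zeta\,ds$. Monotonicity is preserved by small positive
steps in such a direction if $\zeta\ge0$, and also if
$\zeta=-|w'|\mathbf 1_X$ with $X$ bounded. Hence $|w'|/b_\theta\ge F$ a.e.,
with equality where $w'\ne0$. That is,
\[
w'=-b_\theta F^+\quad\text{a.e.}
\]

We claim that $F>0$ on $(0,\infty)$. Indeed, $F'=g(w)$ is positive on an
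initial interval, possibly empty, and nonpositive afterwards. So
$\{F>0\}=(0,s_1)$ for some $s_1\in[0,\infty]$. If $s_1<\infty$, then $w$ is
constant, hence zero, on $[s_1,\infty)$. On $(0,s_1)$ we have $w'=-b_\theta F$
and $F'=g(w)$, with $w(s_1)=F(s_1)=0$. Gronwall's lemma gives $w\equiv0$, a
contradiction.

Thus $w$ is strictly decreasing. It follows that $F(s)>s\,g(w(s))$ for all
$s>0$. This is clear if $g(w(s))\le0$; otherwise it holds because $g$ is
strictly increasing on $[w(s),\infty)$. Therefore $F(s)/s$ has a negative
derivative. It tends to zero at infinity since $F$ is bounded, so
\[
F(s)^2=s^2\int_s^\infty\omega(r)\,dr\qquad\text{for a continuous }\omega>0.
\]
Since $F=|w'|/b_\theta\in L^2(\R^+)$, Fubini's theorem gives
\[
\|w\|_{L^p}^2\,\frac d{d\theta'}Q_{b_{\theta'}}(w)\Big|_{\theta'=\theta}
=-\int_0^\infty F^2\Bigl(\frac14-b\Bigr)ds
=-\int_0^\infty\omega(r)\delta(r)\,dr<0.
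\]
Hence $q(\theta')<q(\theta)$ for all $\theta'>\theta$ close to $\theta$. As
$\theta$ is arbitrary, the minimum of $q$ over any interval
$[\theta_1,\theta_2]\subset(0,1]$ is attained only at $\theta_2$, and $q$ is
strictly decreasing.
\end{proof}

The second problem explains the constant $m_p$. It is set on a half-line with
an extra length $m>0$ concentrated at the origin. Let
\[
A_\lambda=\EE_\R(1)+\frac\lambda2,\qquad
\Gamma_\lambda(t)=mW(t)+\int_0^tf\,ds\quad(0\le t\le M_\lambda).
\]
Since $\Gamma_\lambda'=f\,(mf'+1)$, the function $\Gamma_\lambda$ has a unique
maximum point $t^*(\lambda)$, determined by $f'(t^*)=-1/m$. It lies in
$(t_\lambda,M_\lambda)$ and depends continuously on $\lambda$.

\begin{lemma}\label{lemloaded}
We have $0<m_p<\infty$. Moreover:
\begin{itemize}
\item[(i)] if $m=m_p$, then $\Gamma_\lambda(t^*(\lambda))\ge A_\lambda$ for
every $\lambda>0$;
\item[(ii)] if $0<m<m_p$, there is $v\in H^1(\R^+)$ with compact support such
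that
\[
\|v\|_{L^2}^2+m\,v(0)^2=1,\qquad E(v,\R^+)-\frac mp|v(0)|^p<\EE_\R(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
When $\Phi_\lambda=\phi$ we have $A_\lambda=2I$, so the infimum in \eqref{mp}
is at least $I/\Wmax>0$. For any $\lambda$, the choice $t=t_\lambda$ shows
that this infimum is at most $A_\lambda/\Wmax$. This ratio is bounded above,
because $A_\lambda<0$ for small $\lambda$ and $\Wmax$ is a multiple of
$\lambda^{p/(p-2)}$.

If $m=m_p$, then for all $\lambda,\eps>0$ there is $t$ with
$\Gamma_\lambda(t)+\eps W(t)>A_\lambda$. This gives (i).

If $m<m_p$, there is $\lambda$ with $\Gamma_\lambda<A_\lambda$ on
$(0,M_\lambda)$, and so $\max\Gamma_\lambda<A_\lambda$. For $y\in\R$ let
$v_y(x)=\Phi_\lambda((x+y)^+)$, $x\ge0$. As $W(M_\lambda)=0$, we have
\[
J(v_y,\R^+)+mW(v_y(0))=\Gamma_\lambda(v_y(0))<A_\lambda .
\]
The quantity $\|v_y\|_{L^2}^2+m\,v_y(0)^2$ varies continuously from $\infty$
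to $0$, so it equals $1$ for some $y$. This $v_y$ satisfies both conditions in
(ii), and compact support is obtained by approximation and normalization.
\end{proof}

The last auxiliary result compares areas in the phase plane.

\begin{lemma}\label{lemarea}
For $0\le\kappa\le\Wmax$ let $f_\kappa=\sqrt{2(W-\kappa)^+}$. Then
\[
\int_0^{M_\lambda}\min\{f,2f_\kappa\}\,dt\ge\Bigl(1-\frac\kappa\Wmax\Bigr)I.
\]
\end{lemma}

\begin{proof}
Let $k=\kappa/\Wmax$ and
$w(t)=W(t_\lambda t)/\Wmax=(pt^2-2t^p)/(p-2)$ for $0\le t\le M_1$. The claim
becomes
\begin{equation}\label{area1}
\int_0^{M_1}\min\bigl\{\sqrt w,2\sqrt{(w-k)^+}\bigr\}\,dt
\ge(1-k)\int_0^{M_1}\sqrt w\,dt.
\end{equation}
Note that $w(1)=1$, $w'(1)=0$, $w''(1)=-2p$, and $w''$ is decreasing.

On $(0,1)$ we thus have $w\ge1-p(1-t)^2$, and the area of a quarter of an
ellipse gives
\[
2\int_0^1\sqrt{(w-k)^+}\,dt\ge(1-k)\frac\pi{2\sqrt p}.
\]
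On the other hand, since $p<6$,
\[
\int_0^1\sqrt w\,dt\le\Bigl(\int_0^1t\,dt\Bigr)^{1/2}
\Bigl(\int_0^1\frac wt\,dt\Bigr)^{1/2}
=\frac{\sqrt{p+2}}{2\sqrt p}<\frac\pi{2\sqrt p}.
\]
For $x>0$ the ratio $(1-w(1+x))/x^2$ is increasing. With $\eta=\sqrt{1-k}$
this yields $w(1+\eta x)-k\ge\eta^2w(1+x)$, whence
\[
\int_1^{M_1}\sqrt{(w-k)^+}\,dt\ge(1-k)\int_1^{M_1}\sqrt w\,dt.
\]
If $k\ge3/4$ then $2\sqrt{(w-k)^+}\le\sqrt w$, and \eqref{area1} follows from
the last three displays.

For $0<k\le3/4$ we rewrite \eqref{area1} as $Y(k)\le k\int_0^{M_1}\sqrt w$,
where
\[
Y(k)=\int_0^{M_1}\bigl(\sqrt w-2\sqrt{(w-k)^+}\bigr)^+dt.
\]
Since $\sqrt w$ is strictly concave, the image of Lebesgue measure under
$\sqrt w$ has a nondecreasing density $\nu$ on $(0,1)$. Hence
\[
\frac{Y(k)}k=\int_0^{2/\sqrt3}\bigl(y-2\sqrt{(y^2-1)^+}\bigr)\,
\nu(\sqrt k\,y)\,dy
\]
is nondecreasing on $(0,3/4]$, and the claim follows from the case $k=3/4$.
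The case $k=0$ is trivial.
\end{proof}

\section{Proof of the nonexistence results}\label{sec:non}

We deduce Theorem~\ref{thmSV} from a statement that holds for all exponents.

\begin{proposition}\label{propsob}
Let $p>2$, $\lambda>0$, and let $\G$ satisfy {\rm(SV)}. Then \eqref{sob} holds
for every $u\in H^1(\G)$, with the same constant $\sigma_\lambda$. If equality
holds for some $u\not\equiv0$, then $\G$ satisfies {\rm(H)}.
\end{proposition}

\begin{proof}
We may assume that $u\ge0$ and $u\not\equiv0$. Let $v=u^*$ and let $b$ be the
weight of $u$. By \eqref{bN}, $0\le b\le1$. We check \eqref{delta}.

For a.e.\ $r$ with $\delta'(r)<0$, the value $t=v(r)$ is regular, and
\eqref{bN} gives $N(t)=1$ and $\rho(t)=r$. By Lemma~\ref{lemlevel}, the graph
$K=\{u\ge t\}$, rooted at the preimage of $t$, is obtained from some $K_e$ by
shortening $e$. Then \eqref{bint}, Lemma~\ref{lemtest}, \eqref{stem} and (SV)
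give
\[
\int_0^rs^2b\,ds=\int_t^M\frac{\rho^2}c\le T(K)\le\frac{|K|^3}{12}
=\frac{r^3}{12}.
\]
So $\delta\ge0$ at a.e.\ point where $\delta'<0$. In other words $\delta'\ge0$
a.e.\ on $\{\delta<0\}$, and since $\delta(0)=0$ this set is empty. Now
Theorem~\ref{thmweight} and \eqref{bint} give \eqref{sob}.

Suppose that equality holds, and normalize $u$ by
$\|u\|_{L^p}^{p-2}=\sigma_\lambda$. Then $u$ solves $u''+u^{p-1}=\lambda u$
with Kirchhoff conditions, and $u>0$ by uniqueness for the Cauchy problem. By
Theorem~\ref{thmweight}, $b=1/4$ a.e. Hence $v(2|x|)$ is an extremal on $\R$,
so it equals $\Phi_\lambda$. In particular $u$ is not constant on any
interval. By \eqref{bN}, for a.e.\ $t$ we have $a(t)c(t)=4$ and $a(t)=2/f(t)$.
Now $N^2\le ac$, while $N=1$ would give $ac=1$. So $N(t)=2$, and $|u'|=f(t)$
at both preimages. By continuity, $|u'|=f(u)$ along every edge.

Assume that (H) fails, and let $B$ be a terminal block with root $\vv$. It is
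not a point, since by \eqref{stem} a terminal edge violates (SV). By
Lemma~\ref{lemlevel}, for a.e.\ $t\in(\min_Bu,\max_Bu)$ both preimages of $t$
lie in $B$. But $u$ takes every value in $(0,u(\vv))$ outside $B$. Therefore
$u(\vv)=\min_Bu<M_\lambda$. At least two edge ends of $B$ meet at $\vv$, and
along each of them the outgoing derivative is $f(u(\vv))>0$. The only other
outgoing derivative at $\vv$ is $\pm f(u(\vv))$, which contradicts the
Kirchhoff condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSV}]
Given $u\in H^1_\mu(\G)$, choose $\lambda$ so that
$\|\Phi_\lambda\|_{L^p(\R)}=\|u\|_{L^p(\G)}$. Proposition~\ref{propsob} gives
\begin{equation}\label{action}
E(u,\G)+\lambda\mu/2\ge J(\Phi_\lambda,\R)=2I,
\end{equation}
with strict inequality unless (H) holds. By \eqref{legendre} and
Proposition~\ref{known}(i), $\EE_\G(\mu)=\EE_\R(\mu)$, and a ground state can
exist only under (H). In that case $\G$ is a tower on a line, by
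\cite[Theorem 2.5]{AST1}.
\end{proof}

The first part of Theorem~\ref{thmD} rests on the following estimate, which
involves a single terminal block.

\begin{proposition}\label{propblock}
Let $u\in H^1_1(\G)$, $u\ge0$, and let $B$ be a terminal block with
$D(B)\ge m_p$. Assume that $N(t)\ge2$ for every regular $t>\min_Bu$. Then
$E(u,\G)\ge\EE_\R(1)$, and $u$ is not a ground state.
\end{proposition}

\begin{proof}
Let $m=m_p$, let $\vv$ be the root of $B$, and set
\[
t_0=\min_Bu\ \le\ t_1=u(\vv)\ \le\ t_2=\max_Bu\ \le\ M=\max_\G u.
\]
To prove the inequality, it suffices to find $\lambda$ with
$J(u,\G)\ge A_\lambda$.

\smallskip
\emph{Step 1: a lower bound with two parameters.} Let $\lambda>0$ and
$\kappa\ge0$ be such that $W\ge\kappa$ on $[t_0,M]$. Then $M\le M_\lambda$.
Outside $B$, each regular value in $(0,t_1)$ is taken at least once, and each
one in $(t_2,M)$ at least twice. Since $\frac12|u'|^2+W(u)\ge f(u)|u'|$, we
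get from \eqref{coarea}
\begin{equation}\label{outside}
J(u,\G\setminus B)\ge\int_{\G\setminus B}f(u)|u'|\,dx
\ge\int_0^{t_1}f\,dt+2\int_{t_2}^Mf\,dt.
\end{equation}
On $B$ we write $W=(W-\kappa)+\kappa$. By Lemma~\ref{lemlevel},
$a_B\ge4/c_B$ a.e.\ on $(t_0,t_2)$. By Lemma~\ref{lemtest},
$|B|\ge m+4R(B)\ge m+4\int_{t_1}^{t_2}dt/c_B$. Hence
\begin{align*}
J(u,B)&\ge\int_{t_0}^{t_2}\Bigl(\frac{c_B}2+\frac{4(W-\kappa)}{c_B}\Bigr)dt
+\kappa m+\int_{t_1}^{t_2}\frac{4\kappa}{c_B}\,dt\\
&\ge\kappa m+2\int_{t_0}^{t_1}f_\kappa\,dt+2\int_{t_1}^{t_2}f\,dt.
\end{align*}
Adding \eqref{outside}, we obtain
\begin{equation}\label{key}
J(u,\G)\ge\kappa m+\int_0^Mf\,dt+\int_{t_0}^M\min\{f,2f_\kappa\}\,dt.
\end{equation}

\emph{Step 2: choice of the parameters.} Let $\lambda_0$ be defined by
$M_{\lambda_0}=M$, and consider the set of those $\lambda\ge\lambda_0$ for
which
\[
W_\lambda(M)\le W_\lambda(t_0)\qquad\text{and}\qquad t^*(\lambda)\le M.
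\]
This set contains $\lambda_0$, it is closed, and it is bounded because
$t^*(\lambda)>t_\lambda$. Let $\lambda$ be its largest element, and let
$\kappa=W(M)\ge0$. Then $W\ge\kappa$ on $[t_0,M]$, strictly in the interior,
so \eqref{key} applies. By the maximality of $\lambda$, one of the following
occurs:
\begin{itemize}
\item[(a)] $t^*=M$;
\item[(b)] $t^*<M$, $t_0<M$ and $W(t_0)=\kappa$.
\end{itemize}

In case (a), \eqref{key} and Lemma~\ref{lemloaded}(i) give
$J(u,\G)\ge\Gamma_\lambda(t^*)\ge A_\lambda$. The first inequality is strict
if $t_0<M$.

In case (b), $f_\kappa$ vanishes outside $[t_0,M]$, so Lemma~\ref{lemarea}
bounds the last integral in \eqref{key}. Let $\kappa^*=W(t^*)$, so that
$\kappa<\kappa^*<\Wmax$. For $t\in(t_\lambda,M_\lambda]$ define
$Z(W(t))=\int_t^{M_\lambda}f$. Then $Z(0)=0$ and $Z'(W(t))=1/|f'(t)|$. As $f$
is concave, $Z$ is convex, and so $Z(\kappa)\le(\kappa/\kappa^*)Z(\kappa^*)$.
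Therefore
\begin{align*}
J(u,\G)-2I&\ge\kappa m-Z(\kappa)-\frac\kappa\Wmax I
\ge\frac\kappa{\kappa^*}\bigl(\kappa^*m-Z(\kappa^*)-I\bigr)\\
&=\frac\kappa{\kappa^*}\bigl(\Gamma_\lambda(t^*)-2I\bigr)
\ge\frac\kappa{\kappa^*}(A_\lambda-2I)\ge A_\lambda-2I,
\end{align*}
where we used Lemma~\ref{lemloaded}(i) and then $A_\lambda\le2I$. If $t_0>0$
then $\kappa>0$, and the second inequality is strict. In both cases we have
proved that $E(u,\G)\ge\EE_\R(1)$.

\smallskip
\emph{Step 3: $u$ is not a ground state.} Otherwise $u>0$ and
$J(u,\G)=A_\lambda$, by Proposition~\ref{known}. By Step 2 this is possible
only if $t_0=M=t^*$ and equality holds in \eqref{outside}. Then $u$ is
constant on $B$, and $|u'|=f(u)$ outside $B$. Since $f(t^*)>0$, exactly one of
the outgoing derivatives at $\vv$ is not zero, which contradicts the Kirchhoff
condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}, first part]
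Under (H) the claim is the theorem of \cite{AST1}. Otherwise, by scaling, let
$\mu=1$. Given $u\ge0$ in $H^1_1(\G)$, choose a terminal block $B$ for which
$\min_Bu$ is largest. By Lemma~\ref{lemlevel}(i), $N(t)\ge2$ for every regular
$t>\min_Bu$. We conclude by Propositions~\ref{propblock} and~\ref{known}(i).
\end{proof}

\section{Proof of the existence results}\label{sec:ex}

By Proposition~\ref{known}(i) and (iv), to obtain a ground state of mass $\mu$
it suffices to find on $\mu^\beta\G$ a function of mass $1$ with energy less
than $\EE_\R(1)$.

\begin{lemma}\label{lemsmall}
Let $e$ be a bottleneck with $0<|B_e|<m_p$. If $e$ is a half-line, or if it is
long enough in terms of $p$ and $|B_e|$, there is $u\in H^1_1(\G)$, vanishing
outside $B_e\cup e$, with $E(u,\G)<\EE_\R(1)$.
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lemloaded}(ii) with $m=|B_e|$. Let $u=v(0)$ on $B_e$,
let $u=v$ along $e$, and let $u=0$ elsewhere.
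\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}, second part]
We may take $\mu=1$. Let $B$ be a flower with $k$ petals, each of length
$d/(k-1)$. Then $4R(B)$ is the length of one petal, so $D(B)=d$. For large $k$
we also have $|B|=kd/(k-1)<m_p$. If $n=1$, attach a half-line at the root of
$B$. If $n\ge2$, join the root by a long edge to the common origin of $n$
half-lines. In both cases $D(\G)=d$, and Lemma~\ref{lemsmall} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlarge}]
Clearly (i) implies (ii). By Theorem~\ref{thmD}, (ii) implies that $\G$ is a
tower on a line or $D(\G)=0$, and (iii) follows from Lemma~\ref{lemtower}. It
remains to prove the last assertion, for $\mu=1$. We follow the cut-and-paste
method of \cite[Section 3]{AST2}.

Let $B_e$ be a tower of height $h$. Being even, $\phi|_{[-h,h]}$ defines a
function on $B_e$. If $e$ is a half-line, we continue it along $e$ by
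$\phi(h+x/2)$. The resulting function has the same $L^2$ and $L^p$ norms as
$\phi$, and its energy is
\[
\EE_\R(1)-\frac34\int_h^\infty|\phi'|^2dx.
\]
Since $\phi$ is log-concave, $\phi(h+y)\le\phi(h)\phi(y)/\phi(0)$ for $y\ge0$.
In particular
\[
\int_h^\infty|\phi'|^2dx\ge\bigl(\phi(h)-\phi(h+1)\bigr)^2
\ge\Bigl(1-\frac{\phi(1)}{\phi(0)}\Bigr)^2\phi(h)^2.
\]
If $1\le\ell<\infty$, we multiply $\phi(h+x/2)$ by $\min\{1,(\ell-x)^+\}$ and
extend by zero to the rest of $\G$. By the same bound on $\phi(h+y)$, and
since $|\phi'|\le C\phi$, this changes the mass and the energy by at most
$\eta(\ell)\phi(h)^2$. Here $\eta(\ell)$ does not depend on $h$, and tends to
zero as $\ell\to\infty$. Normalizing the mass changes the energy by at most
$C\eta(\ell)\phi(h)^2$. Thus the energy stays below $\EE_\R(1)$ if
$\ell\ge C_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSVsharp}]
If $e$ is a half-line, then either $\G=\R^+$, where half-solitons are ground
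states, or Lemma~\ref{lemsmall} applies to $\mu^\beta\G$ for small $\mu$.

Let $e$ be bounded, with $\tau:=T(K_e)-|K_e|^3/12>0$. Put $\eps=\mu^\beta$,
$K=\eps K_e$ and $L=|K|$, so that $T(K)-L^3/12=\tau\eps^3$. Let $w$ be the
torsion function of $K$, which is uniformly $O(\eps^2)$. Let $\lambda$ be such
that $\Phi_\lambda=\phi$, and set $\gamma=-\phi''(0)>0$ and $z=\phi(L/2)$. On
$\eps\G_e$ we define
\[
u=z+\gamma w\ \text{ on }K,\qquad u(x)=\phi(x+L/2)\ \text{ on each half-line}.
\]
Since $W'(z)=\phi''(L/2)=-\gamma+O(\eps^2)$, we have
$W(z+y)=W(z)-\gamma y+O(\eps^4)$ for $y=O(\eps^2)$. Therefore
\[
J(u,K)=LW(z)-\frac{\gamma^2}2T(K)+O(\eps^5).
\]
On $(-L/2,L/2)$ we have $\phi=z+\frac\gamma2(L^2/4-x^2)+O(\eps^4)$ and
$\phi'=-\gamma x+O(\eps^3)$, so in the same way
\[
J\bigl(\phi,(-L/2,L/2)\bigr)=LW(z)-\frac{\gamma^2}2\,\frac{L^3}{12}+O(\eps^5).
\]
Hence $J(u,\eps\G_e)=J(\phi,\R)-\gamma^2\tau\eps^3/2+O(\eps^5)$.

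The mass of $u$ is $1+O(\eps^3)$, so $\theta u$ has mass $1$ for some
$\theta=1+O(\eps^3)$. The derivative of $\theta\mapsto J(\theta u,\eps\G_e)$
at $\theta=1$ is $\int(|u'|^2+\lambda u^2-u^p)$. As $\eps\to0$ it tends to the
same integral for $\phi$, which is zero. So the normalization changes $J$ by
$o(\eps^3)$, and $E(\theta u,\eps\G_e)<\EE_\R(1)$ for small $\eps$.

Conversely, let $\G$ satisfy (SV). The bottlenecks of $\G_e$ are those of $\G$
that lie in $K_e$, so $\G_e$ satisfies (SV) as well. As it has a bottleneck,
it is not a tower on a line, and by Theorem~\ref{thmSV} it has no ground state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtop}]
Suppose that \eqref{top} fails. Then, whatever the lengths, there are ground
states of small mass by Theorem~\ref{thmSVsharp}, or of large mass by
Theorem~\ref{thmlarge}.

Now assume \eqref{top}. Give length $\eps$ to the bottlenecks, and fixed
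rationally independent lengths to the other bounded edges. For a bottleneck
$e$, let $\widetilde K$ be the rooted graph obtained from $K_e$ by contracting
all the bottlenecks in it. It has no cut-edge, and it contains a terminal
block $B$ of $\G$.

We claim that $\widetilde K$ is not a tower. By \eqref{top} $B$ is not a
point, so it contains a cycle. If $\widetilde K$ were a circle, so would be
$B$. As $\G$ has no vertex of degree two, $B$ would then be a self-loop at a
vertex of degree three, which is excluded. Any other tower contains two arcs
of equal length, made of distinct edges, against rational independence. This
proves the claim, and Lemma~\ref{lemtower} gives
$12\,T(\widetilde K)<|\widetilde K|^3$.

Let $w$ be the torsion function of $K_e$. It is bounded uniformly as
$\eps\to0$, and $|w'|\le|K_e|$ on the bottlenecks. Since these lie on no
cycle, there is $\xi\in H^1(K_e)$, vanishing at the root, with $\xi'=w'$ on
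the bottlenecks and $\xi'=0$ elsewhere. Then $\xi=O(\eps)$, and $w-\xi$ is
admissible for $T(\widetilde K)$. It follows that
$T(K_e)\le T(\widetilde K)+O(\eps)$. As $|K_e|\ge|\widetilde K|$, condition
(SV) holds for small $\eps$, and Theorem~\ref{thmSV} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corcrit}]
We recall from \cite[Section 2]{AST3} that for $p=6$ all solitons have mass
$\mu_\R$ and zero energy, and that $\mu_{\R^+}=\mu_\R/2$. Moreover
$\EE_\G(\mu)\le0$ for all $\mu$, and $\EE_\G(\mu)=-\infty$ for $\mu>\mu_\R$.

Choose the lengths so that (SV) holds. Then \eqref{action} holds strictly,
with $2I=\lambda\mu_\R/2$. So $E(u,\G)>0$ for every $u$ of mass
$\mu\le\mu_\R$. Hence $\mu_\G=\mu_\R$, and there is no ground state.

On the other hand, there is a compactly supported function on $\R^+$ with
negative energy and mass less than $\mu_\R$. Place it on a long bottleneck
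$e$, and extend it by a constant on $B_e$ and by zero elsewhere. If $|B_e|$ is
small both properties persist, so $\mu_\G<\mu_\R$.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

\begin{proposition}\label{proplimits}
\begin{itemize}
\item[(i)] There is a graph that has no ground state of any mass for $p=4$,
but has a ground state of some mass for every $p$ close to $2$. In particular,
for a given $p$, {\rm(SV)} need not hold on a graph without ground states.
\item[(ii)] For every $p\in(2,6)$ and $j\ge1$, there is a graph for which the
set of masses of ground states has at least $j$ connected components.
\end{itemize}
\end{proposition}

Both parts use the following remark. Let $u>0$ be a ground state with maximum
$M$, and let $n$ half-lines start at a vertex $\ww$. Choose $\lambda$ with
$M_\lambda=M$. Then
$n\int_0^{u(\ww)}f\le\int_\G f(u)|u'|\le J(u,\G)\le2I$ by \eqref{legendre}.
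After scaling, this reads
\begin{equation}\label{star}
n\int_0^{u(\ww)/M}t\sqrt{1-t^{p-2}}\,dt\le2\int_0^1t\sqrt{1-t^{p-2}}\,dt.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{proplimits}, (i)]
Let $\G_n$ consist of $n$ half-lines starting at $\ww$, and of a stem of
length $3/10$ that joins $\ww$ to the root of a flower with $n$ petals and
total length $1$.

We first let $p\to2$. The quotient
\[
\mathcal Q_p(w)=\Bigl(\frac{\int w^p}{\int w^2}\Bigr)^{\frac4{p-2}}
\frac1{\int w^2\int|w'|^2}
\]
is invariant under dilations and under multiplication by positive constants.
For $w=\operatorname{sech}^k$ on $\R$, with $k=2/(p-2)$, we have
\[
\frac{\int w^p}{\int w^2}=\frac{2k}{2k+1},\qquad
\frac{\int|w'|^2}{\int w^2}=\frac{k^2}{2k+1},\qquad
\int w^2\sim\sqrt{\pi/k}.
\]
Hence $\mathcal Q_p(\phi)\to2/(\pi e)<0.235$. On $\G_n$, let $w$ be $0$ on the
half-lines, $1$ on the flower, and linear on the stem. Then
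$\mathcal Q_p(w)\to\frac3{11}e^{-4/33}>0.24$. We can choose
$\theta,\lambda>0$ so that $\theta w$ and $\Phi_\lambda$ have the same mass
and the same Dirichlet integral. For $p$ close to $2$, $\theta w$ has the
larger $L^p$ norm, hence the lower energy, and a ground state of that mass
exists.

Now let $p=4$, so that $\beta=1$ and $\EE_\R(\mu)=-\mu^3/96$. In \eqref{mp}
write $\lambda=x/16$ and take $t=t_\lambda$, for which $W=\lambda^2/4$ and
$\int_0^{t}f=\frac23(1-2^{-3/2})\lambda^{3/2}\ge0.43\,\lambda^{3/2}$. Using
$x^{3/2}\ge(3x-1)/2$, we find
\[
m_4\le16\,\sup_{x>0}\frac{2x-\frac23-0.43\,x^{3/2}}{x^2}
\le16\,\sup_{x>0}\frac{1.355\,x-0.45}{x^2}<17.6 .
\]
Suppose that $\G_n$ has a ground state for infinitely many $n$. We dilate
$\G_n$ so that this ground state $u_n>0$ has mass $4$, and hence energy at
most $-2/3$. The flower now has some length $L_n$, and the stem has length
$\ell_n=0.3\,L_n$. Theorem~\ref{thmD} gives $(1-1/n)L_n<4.4$.

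Let $M_n=\max u_n$, let $z_n$ be the value of $u_n$ at the root of the flower,
and let $y_n=\ell_n\int_{\rm stem}|u_n'|^2$. We use
Proposition~\ref{known}(iii). The maximum is attained on the stem or on the
flower. The oscillation of $u_n$ on the flower tends to zero, since the petals
shrink, and $u_n(\ww)\to0$ by \eqref{star}. Along a subsequence
$L_n,\ell_n,M_n,z_n,y_n$ converge to $L,\ell,M,z,y$, with $M>0$. Since
$\sqrt{y_n}$ bounds the total variation of $u_n$ on the stem,
\[
\sqrt y\ge2M-z\ge M\ge z.
\]
In particular $y>0$, so $\ell>0$ because $\|u_n'\|_{L^2}$ is bounded. Put
$s=Lz^2/4\in[0,1]$ and $\xi=1/(2\ell)$. Then $z^2=2.4\,s\xi$, and $\xi>3/8$
because $\ell\le1.32$. Outside the flower we use $u_n^4\le M_n^2u_n^2$. As
$M^2\le(\sqrt y+z)^2/4\le(3y+6z^2)/8$ and $y\ge z^2$, we obtain
\begin{align*}
-\frac23&\ge\xi y-sz^2-(1-s)M^2
\ge\Bigl(\xi-\frac{3(1-s)}8\Bigr)y-\Bigl(s+\frac{3(1-s)}4\Bigr)z^2\\
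&\ge2.4\,s\,\xi\Bigl(\xi-\frac{9-s}8\Bigr)
\ge-0.6\,s\Bigl(\frac{9-s}8\Bigr)^2\ge-0.6 .
\end{align*}
This contradiction shows that, for large $n$, $\G_n$ has no ground state when
$p=4$. It violates (SV) by Theorem~\ref{thmSV}, applied with $p$ close to $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplimits}, (ii)]
Let $P$ consist of a flower with two petals and total length less than $m_p$,
and of a stem long enough for Lemma~\ref{lemsmall}. For a large $\Lambda$, let
$\G$ consist of three half-lines starting at $\ww$ and of the copies
$\Lambda^{-2i}P$, $1\le i\le j$, each attached to $\ww$ by the free end of its
stem. If $\mu^\beta=\Lambda^{2i}$, then $\mu^\beta\G$ contains $P$, and a
ground state exists.

It remains to exclude ground states when $\mu^\beta=\Lambda^{2i+1}$. In
$\mu^\beta\G$ every copy of $P$ is then dilated by a factor that is either at
most $1/\Lambda$ or at least $\Lambda$. Let $u>0$ be a ground state of mass
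$1$ on $\mu^\beta\G$. By Proposition~\ref{known}(iii), its maximum $M$ is
attained on one of the copies.

If it is attained at $\ww$ or on a small copy, the bounds in
Proposition~\ref{known}(iii) give $u(\ww)/M\ge1-C\Lambda^{-1/2}$. For large
$\Lambda$ this contradicts \eqref{star} with $n=3$. Otherwise it is attained
on a large copy, away from $\ww$. The flower $B$ of that copy has
$D(B)=|B|/2\ge m_p$ for large $\Lambda$. If $t$ is regular and $N(t)=1$, the
set $\{u>t\}$ contains the maximum point, so it contains $B$ by
Lemma~\ref{lemlevel}(i). Thus Proposition~\ref{propblock} applies, and $u$ is
not a ground state.
\end{proof}

\end{document}
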